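\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\poly}{{\rm poly}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}

\title{Tight Approximation Bounds for the Minimum\\ $(\sum,\max)$-Value Matroid Partitioning Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the approximability of the minimum $(\sum,\max)$-value matroid partitioning problem.
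The input consists of $k$ weighted matroids $(E,\cI_i,w_i)$, and the goal is to split $E$ into nonempty sets $I_i\in\cI_i$ minimizing $\sum_{i=1}^k\max_{e\in I_i}w_i(e)$.
When the weighted matroids are of $d$ types, we find a $(1+\eps)$-approximate solution in $2^{O(d/\eps)}\cdot\poly$ time for every $\eps>0$, small or large.
We prove that the exponent is optimal up to a constant factor for all $d$ and $\eps$ in the independence oracle model.
In particular, the known PTAS for the identical case improves to an EPTAS with the optimal dependence $2^{\Theta(1/\eps)}$, and the best polynomial-time ratio for the general case is $\Theta(k/\log k)$.
Under the Exponential Time Hypothesis, these two bounds are optimal even for explicitly given graphic matroids.
\end{abstract}

\section{Introduction}
The \emph{matroid partitioning problem} asks whether a set $E$ of $n$ elements can be split into sets $I_1,\dots,I_k$ that are independent in given matroids $(E,\cI_1),\dots,(E,\cI_k)$, respectively.
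It is solvable in polynomial time~\cite{EdF65,Schrijver}.
Kawase, Kimura, Makino, and Sumita~\cite{KKMS} studied its weighted versions, in which the $i$th matroid comes with a weight function $w_i:E\to\mathbb{R}_+$.
Their main results concern the \emph{$(\sum,\max)$-value}
\[
 \sum_{i=1}^k\max_{e\in I_i}w_i(e).
\]
For example, if jobs are assigned to machines under matroid constraints and each machine needs enough memory for its largest job, then this is the total memory.

Burkard and Yao~\cite{BuY90} minimized this value greedily for a class of matroids containing the partition matroids.
For arbitrary matroids, Kawase et al.\ obtained the following.
In the \emph{identical case}, where all $k$ weighted matroids coincide, the problem is strongly NP-hard and has a PTAS.
The PTAS solves $2^{O(1/\eps^2)}k^{O(1/\eps)}$ feasibility problems, so the degree of its running time grows with $1/\eps$.
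In the \emph{general case}, there is an $\eps k$-approximation algorithm for each fixed $\eps>0$, and $o(\log k)$-approximation is NP-hard.
To our knowledge, none of these bounds has been improved.
Later work on matroid partitioning has dealt with other questions, such as the query complexity of feasibility~\cite{Terao} and the $(\max,\sum)$-value~\cite{BLRT}.

The aim of this paper is to find the right bounds in both cases, and in the cases between them.

\subsection*{Our results}
We measure an instance by the number $d$ of \emph{types}, that is, of different weighted matroids in it.
The identical case is $d=1$, and every instance has $d\le k$.

Our main result is that the complexity of $(1+\eps)$-approximation is $2^{\Theta(d/\eps)}$, up to polynomial factors, for all $d\ge1$ and all $\eps>0$.
For the upper bound, we give a deterministic algorithm with running time $2^{O(d/\eps)}\cdot\poly$.
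For the lower bound, we show that for every constant $C$ there is a constant $C'$ such that, whenever $d/\eps\ge C'\log(2d)$, even randomized algorithms need more than $2^{d/(10^4\eps)}n^C$ independence queries.
For smaller $d/\eps$, our algorithm runs in polynomial time.
The formal statement is Theorem~\ref{thm:main}.

For $d=1$ we obtain an \emph{efficient} PTAS (EPTAS), whose running time is $2^{O(1/\eps)}\cdot\poly$.
A PTAS still exists for $d=O(\log n)$.
For the general case we obtain the ratio $1+\gamma k/\log n$ in polynomial time for every fixed $\gamma>0$, while the ratio $o(k/\log k)$ is impossible.
This closes the gap between $\log k$ and $\eps k$ left in~\cite{KKMS}.

The query lower bounds use no complexity assumption, but they rely on matroids that are hidden behind an oracle.
We therefore prove the lower bounds for the identical and general cases once more for explicit graphic matroids, assuming the Exponential Time Hypothesis (ETH).
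We do not claim them under $\mathrm{P}\ne\mathrm{NP}$ alone.
Indeed, our algorithm attains the ratio $k/\log^2k$ in quasi-polynomial time, so this ratio is unlikely to be NP-hard.
Table~\ref{table:results} compares the bounds.

\begin{table}[htb]
\caption{Approximability of the minimum $(\sum,\max)$-value matroid partitioning problem. New results are in bold, and polynomial factors in running times are omitted.}\label{table:results}
\centering\small
\begin{tabular}{llll}
\hline
case & algorithm & hardness & reference\\ \hline
identical & PTAS, time $2^{O(1/\eps^2)}k^{O(1/\eps)}$ & strongly NP-hard & \cite{KKMS}\\
 & {\boldmath\bf EPTAS, time $2^{O(1/\eps)}$} & {\boldmath\bf no $2^{o(1/\eps)}$ (oracle, ETH)} & Sections \ref{sec:hard-id}, \ref{sec:eptas}\\
general & ratio $\eps k$ & no $o(\log k)$ (NP-hard) & \cite{KKMS}\\
 & {\boldmath\bf ratio $O(k/\log k)$} & {\boldmath\bf no $o(k/\log k)$ (oracle, ETH)} & Sections \ref{sec:hard-gen}, \ref{sec:alg-gen}\\
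$d$ types & {\boldmath\bf $1+\eps$ in time $2^{O(d/\eps)}$} & {\boldmath\bf $2^{\Omega(d/\eps)}$ queries} & Theorem \ref{thm:main}\\ \hline
\end{tabular}
\end{table}

Like the algorithms in~\cite{KKMS}, ours guesses the maximum weights of some sets and enumerates the guesses in sorted order.
The new ingredient is a linear program for the maxima that are not guessed.
Rounding it loses only one such maximum per type, so that $O(d/\eps)$ maxima are all we need to guess.

The lower bounds rest on two new reductions, combined with known tools.
Hiding a random set in a submodular function is a technique of Goemans et al.~\cite{GHIM} and Svitkina and Fleischer~\cite{SF}.
The matroids in Claim~\ref{claim:BH} are a special case of those of Balcan and Harvey~\cite{BH}.
The use of dispersers to create a gap in monotone minimization problems goes back to Umans~\cite{Umans}, and our use of hashing in Theorem~\ref{thm:eth-gen} is inspired by Marx~\cite{Marx}.

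\subsection*{The organization of the paper}
Section~\ref{sec:prelim} fixes the model and proves the rounding lemma and a lemma for query lower bounds.
Sections~\ref{sec:hard-id} and~\ref{sec:eptas} treat small $\eps$, which includes the identical case.
Sections~\ref{sec:hard-gen} and~\ref{sec:alg-gen} treat large $\eps$, which includes the general case.

\section{Preliminaries}\label{sec:prelim}
We write $[k]=\{1,\dots,k\}$, $x^+=\max\{x,0\}$, and $\log=\log_2$.
We use standard matroid terminology~\cite{Oxley}.
Recall that a set is independent in the dual $\cQ^*$ of a matroid $\cQ$ if and only if its complement spans $\cQ$.
Recall also that, for a nondecreasing submodular function $f:2^E\to\mathbb{Z}_+$, the sets $I$ with $|Y|\le f(Y)$ for all $Y\subseteq I$ are the independent sets of a matroid.
It is called the matroid \emph{induced} by $f$.

\subsection{Model}
An instance is a tuple $(E,(\cI_i,w_i)_{i\in[k]})$ with $n=|E|$.
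The weights are nonnegative rationals, and the matroids are accessed by independence queries unless they are said to be explicit.
As in~\cite{KKMS}, a \emph{feasible partition} is a partition $(I_1,\dots,I_k)$ of $E$ into \emph{nonempty} parts $I_i\in\cI_i$.
The \emph{value} of the part $I_i$ is $\max_{e\in I_i}w_i(e)$, the value of the partition is the sum of these, and $\OPT$ is the least value of a feasible partition.
We assume that a feasible partition exists, so $k\le n$.

The input also divides $[k]$ into $d$ classes, called \emph{types}, such that indices of the same type have the same matroid and weight function.
One may always take $d=k$.
For a type $a\in[d]$, we write $k_a$ for its size and $w_a$ for its weight function.
The symbol $\poly$ stands for a polynomial of absolute constant degree in the input size.
In query lower bounds, algorithms may be randomized and need only succeed with probability $2/3$.

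ETH states that, for some $\gamma>0$, no deterministic algorithm solves 3SAT with $\nu$ variables in $O(2^{\gamma\nu})$ time.
By the sparsification lemma~\cite{IPZ}, we may equivalently let $\nu$ count both variables and clauses.
By the textbook reduction~\cite{CLRS}, ETH then gives a lower bound of the same form for Subset Sum with $\nu$ nonnegative integers, where the integers and the target are less than $10^\nu$.

\subsection{Basic properties}
We call $\tau\in\mathbb{R}_+^k$ \emph{admissible} if some feasible partition has $\max_{e\in I_i}w_i(e)\le\tau_i$ for all $i$.
Thus $\OPT$ is the minimum of $\sum_i\tau_i$ over admissible vectors.
Let $r_i(X,\theta)$ be the rank of $\{e\in X: w_i(e)\le\theta\}$ in the $i$th matroid.
It is submodular in $X$ and nondecreasing in $\theta$.
It depends on $i$ only through its type $a$, so we also write $r_a(X,\theta)$.

\begin{lemma}\label{lem:admissible}
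A vector $\tau$ is admissible if and only if every $X\subseteq E$ satisfies
\begin{equation}\label{eq:admissible}
 \sum_{i\in[k]}r_i(X,\tau_i)\ge|X|\qquad\text{and}\qquad\sum_{i\in[k]}\min\{1,r_i(X,\tau_i)\}\ge|X|-n+k.
\end{equation}
In polynomial time, we can test this and find a corresponding partition if there is one.
\end{lemma}
\begin{proof}
By the matroid partition theorem~\cite{EdF65}, the first family of inequalities holds if and only if $E$ can be split into possibly empty sets $I_i\in\cI_i$ with $w_i(e)\le\tau_i$ for $e\in I_i$.
By K\H{o}nig's theorem, the second holds if and only if there are distinct elements $e_1,\dots,e_k$ with $r_i(\{e_i\},\tau_i)=1$.
Both conditions are necessary, and both objects can be found in polynomial time when they exist.
Given both, repeat the following while some $I_i$ is empty: move $e_i$ from its current part to $I_i$.
The element $e_i$ never moves again, so we reach the required partition within $k$ steps.
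\end{proof}

A \emph{guess} specifies, for each type $a$, a number $u_a\ge0$ and a multiset $L_a$ of numbers greater than $u_a$.
A vector $\tau$ \emph{agrees} with the guess if, for each $a$, its entries of type $a$ that exceed $u_a$ form the multiset $L_a$.

\begin{lemma}\label{lem:rounding}
There is a polynomial-time procedure with the following property.
Given a guess with which some admissible vector $\tau$ agrees, it returns a feasible partition of value at most $\sum_{i\in[k]}\tau_i+\sum_{a\in[d]}u_a$.
\end{lemma}
\begin{proof}
List the distinct numbers in $\{0\}\cup\{w_a(e):e\in E,\ w_a(e)\le u_a\}\cup L_a$ as $0=\theta_{a,0}<\theta_{a,1}<\cdots$.
Lowering each entry of $\tau$ to the nearest number in the list of its type preserves admissibility and agreement.
So we may assume that all entries come from these lists.

We use a variable $x_{a,j}\ge0$ for the number of indices of type $a$ that receive $\theta_{a,j}$.
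If $\theta_{a,j}>u_a$, we fix $x_{a,j}$ to the multiplicity of $\theta_{a,j}$ in $L_a$.
We minimize $\sum_{a,j}\theta_{a,j}x_{a,j}$ subject to $\sum_jx_{a,j}=k_a$ for all $a$ and
\begin{equation}\label{eq:lp}
 \sum_{a,j}x_{a,j}\,r_a(X,\theta_{a,j})\ge|X|,\qquad
 \sum_{a,j}x_{a,j}\min\{1,r_a(X,\theta_{a,j})\}\ge|X|-n+k\qquad(X\subseteq E).
\end{equation}
By Lemma~\ref{lem:admissible}, the optimum is at most $\sum_i\tau_i$.
For fixed $x\ge0$, both left-hand sides are submodular in $X$.
Hence \eqref{eq:lp} can be separated by submodular function minimization, and the ellipsoid method finds an optimal $x$ in polynomial time~\cite{GLS}.

Put $y_{a,j}=\sum_{l\ge j}x_{a,l}$.
Let $x'$ be the nonnegative integer vector with $\sum_{l\ge j}x'_{a,l}=\lceil y_{a,j}\rceil$ for all $a$ and $j$.
Since $y_{a,0}=k_a$, summation by parts gives, for every function $\varphi$,
\[
 \sum_j(x'_{a,j}-x_{a,j})\varphi(\theta_{a,j})
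 =\sum_{j\ge1}\bigl(\lceil y_{a,j}\rceil-y_{a,j}\bigr)\bigl(\varphi(\theta_{a,j})-\varphi(\theta_{a,j-1})\bigr).
\]
This is nonnegative when $\varphi$ is nondecreasing.
Therefore $x'$ satisfies \eqref{eq:lp} and describes an admissible vector.
For $\varphi(\theta)=\theta$, the right-hand side is at most $u_a$, because $y_{a,j}$ is an integer whenever $\theta_{a,j}>u_a$.
Lemma~\ref{lem:admissible} now gives the desired partition.
\end{proof}

Our algorithms first test whether the zero vector is admissible.
If it is not, then $w\le\OPT\le kw$ for some positive weight $w$ of the instance.
So one of the polynomially many numbers $M=2^jw_i(e)$, $0\le j\le\lceil\log k\rceil$, satisfies
\begin{equation}\label{eq:M}
 0<\OPT\le M\le2\,\OPT.
\end{equation}
We run the algorithms for all positive candidates and keep the best partition.
In the analysis we may thus assume that $M$ is known.

For query lower bounds we use the following standard argument.

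\begin{lemma}\label{lem:hiding}
Let $\cJ_0$ be an instance, and let $\cJ_W$ be a random instance that differs from it only in the matroids.
Suppose that, for each $i$, every independent set of the $i$th matroid of $\cJ_0$ remains independent in $\cJ_W$, and each dependent set becomes independent with probability at most $\pi$.
If $\rho\cdot\OPT(\cJ_W)<\OPT(\cJ_0)$ always holds, then every $\rho$-approximation algorithm makes at least $1/(2\pi)-k$ queries on $\cJ_0$ in the worst case.
\end{lemma}
\begin{proof}
Suppose that the algorithm makes at most $N$ queries on $\cJ_0$, and append $k$ queries that check its output.
Fix its random bits.
With probability at least $1-(N+k)\pi$, all these queries have the same answers in $\cJ_W$.
In that event, the output on $\cJ_W$ is infeasible or has value at least $\OPT(\cJ_0)$, so the algorithm fails.
Hence $(N+k)\pi\ge2/3$.
\end{proof}

\section{The minimum $(\sum,\max)$-value matroid partitioning problem}
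In this section we prove the following theorem, together with the lower bounds for explicit matroids.
We begin with small $\eps$ and then turn to large $\eps$.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] For every rational $\eps>0$, a $(1+\eps)$-approximate solution to an instance with $d$ types can be computed deterministically in $2^{O(d/\eps)}\cdot\poly$ time.
\item[(ii)] For every positive integer $C$ there is a constant $C'$ with the following property.
If $d\ge1$ and $\eps>0$ satisfy $d/\eps\ge C'\log(2d)$, then every $(1+\eps)$-approximation algorithm makes more than $2^{d/(10^4\eps)}n^C$ queries on some instance with $d$ types.
\end{enumerate}
\end{theorem}

\subsection{Hardness of the identical case and of small errors}\label{sec:hard-id}
Let $\cN$ be a matroid on the disjoint union of two nonempty independent sets $B$ and $F$.
Let $\chi$ be a map from $B$ onto the set $[d]\times[m]$ of \emph{colors}.
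A set $X$ of colors is a \emph{deletion set} if $F\cup\{e\in B:\chi(e)\notin X\}$ is independent.
The set of all colors is a deletion set, and we let $\beta\le dm$ be the least size of one.

From $\cN$ we build an instance with identical matroids and $d$ types.
Replace each $e\in B$ of color $(a,j)$ by $m-j+1$ parallel copies, and add $dm$ coloops, called \emph{dummies}.
Put $\Lambda=2dm^2$.
The dummies have weight $0$ and the elements of $F$ have weight $\Lambda$ for all types.
A copy of an element of color $(a,j)$ has weight $j$ for type $a$, and weight $\Lambda$ for all other types.
There are $k=dm+1$ indices: an index $(a,j)$ of type $a$ for each color $(a,j)$, and one extra index of type $1$.

\begin{lemma}\label{lem:deletion}
This instance has $\OPT=\Lambda+d\binom m2+\beta\le3dm^2$.
\end{lemma}
\begin{proof}
Let $X$ be a deletion set.
The extra part receives $F$ and one copy of each element whose color is not in $X$.
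The part $(a,j)$ receives a dummy and one copy of each element whose color is $(a,j')$ with $j'<j$.
If $(a,j)\in X$, it also receives one copy of each element of color $(a,j)$.
Every copy is used exactly once, and all parts are independent because $B$ is independent and $X$ is a deletion set.
The part $(a,j)$ has value $j$ if $(a,j)\in X$, and $j-1$ otherwise.
So the total is $\Lambda+d\binom m2+|X|\le3dm^2$.

Conversely, take an optimal partition.
Since $2\Lambda>3dm^2$, exactly one part $I$ has value $\Lambda$, and $I\supseteq F$.
Let $y_{a,j}$ be the number of parts other than $I$ that have type $a$ and value at least $j$.
Then $\OPT=\Lambda+\sum_{a\in[d]}\sum_{j\in[m]}y_{a,j}$.
The $m-j+1$ copies of an element of color $(a,j)$ lie in different parts, each of which is $I$ or is counted by $y_{a,j}$.
Hence $y_{a,j}\ge m-j$, and in the case of equality $I$ contains a copy of every element of this color.
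It follows that $X=\{(a,j):y_{a,j}>m-j\}$ is a deletion set, and $\OPT\ge\Lambda+d\binom m2+|X|$.
\end{proof}

It remains to make an additive gap of $\Omega(dm)$ in $\beta$ hard to detect.

\begin{theorem}\label{thm:oracle-small}
Let $d\ge1$ and $0<\eps\le1/200$.
Every $(1+\eps)$-approximation algorithm makes at least $\frac12\exp\bigl(\frac{d}{800\eps}\bigr)-k$ queries on some instance with identical matroids, $d$ types, and $k\le n=O((d/\eps)^3)$.
\end{theorem}
\begin{proof}
Let $m=8\lfloor1/(200\eps)\rfloor$, so that $1/(50\eps)\le m\le1/(25\eps)$.
Put $h=dm/8$.
There are $8h$ colors, and we let $W$ be a uniformly random set of $4h$ of them.
For a set $S$ of colors, define
\[
 p_0(S)=24h|S|+|S|(3h-|S|),\qquad
 p_W(S)=p_0(S)+\bigl((|S\cap W|-|S\setminus W|-2h)^+\bigr)^2.
\]
For distinct colors $c,c'\notin S$, consider the second difference $p(S+c+c')-p(S+c)-p(S+c')+p(S)$.
It equals $-2$ for $p_0$ and is at most $2$ for the added square.
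Adding one color raises $p_0$ by at least $11h$ and lowers the square by at most $4h$.
Thus $p_0$ and $p_W$ are nondecreasing and submodular, and they vanish on $\emptyset$.

Let $B$ have $24h$ elements of each color, and let $|F|=|B|$.
For $p=p_0,p_W$, let $\cN_0,\cN_W$ be the matroids on $B\cup F$ induced by $Y\mapsto|F|+p(\chi(Y\cap B))$.
The sets $B$ and $F$ are independent in both.
For a set $T$ of colors, $F\cup\chi^{-1}(T)$ is independent if and only if
\begin{equation}\label{eq:T}
 p(S)\ge24h|S|\quad\text{for all }S\subseteq T.
\end{equation}
For $p_0$ this means $|T|\le3h$, so $\beta=5h$ for $\cN_0$.
For $p_W$, condition \eqref{eq:T} holds with $T=W$.
Indeed, it is clear for $|S|\le3h$, and for $S\subseteq W$ with $s=|S|>3h$ we have
$s(3h-s)+(s-2h)^2=h(4h-s)\ge0$.
So $\beta\le4h$ for $\cN_W$.
The instances $\cJ_0$ and $\cJ_W$ of Lemma~\ref{lem:deletion} therefore satisfy
\[
 (1+\eps)\OPT(\cJ_W)\le\OPT(\cJ_W)+\frac{3dm^2}{25m}<\OPT(\cJ_W)+h\le\OPT(\cJ_0).
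\]
They have $n=O((dm)^3)$ elements.

Since $p_W\ge p_0$, independent sets of $\cN_0$ are independent in $\cN_W$.
A dependent set of $\cN_0$ contains a set $Y$ with $|Y|>|F|+p_0(S)$, where $S=\chi(Y\cap B)$.
It remains dependent unless $p_W(S)>p_0(S)$, that is, unless $|S\cap W|-|S|/2>h$.
By Hoeffding's inequality for sampling without replacement~\cite{Hoeffding}, this has probability at most $\exp(-2h^2/(4h))=\exp(-h/2)$.
Adding parallel copies and coloops preserves these properties.
As $h\ge d/(400\eps)$, the theorem follows from Lemma~\ref{lem:hiding}.
\end{proof}

We next prove the bound for $d=1$ with explicit matroids.

\begin{theorem}\label{thm:eth-id}
Under ETH, the identical case has no $(1+\eps)$-approximation scheme with running time $2^{o(1/\eps)}\cdot\poly$, even for explicit graphic matroids.
\end{theorem}
\begin{proof}
Take a 3SAT formula with $\nu$ variables and $O(\nu^3)$ clauses, and fix a constant $t$.
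After padding, divide the variables into $t$ blocks of size $b=\lceil\nu/t\rceil$.
By adding tautologies, we may assume that every block meets a clause.
Let $L=8b$.
Choose a code $\{0,1\}^b\to\{0,1\}^L$ in which any two words differ in more than $b$ positions.
The greedy method finds one in $2^{O(b)}$ time, since a Hamming ball of radius $b$ has at most $(8\mathrm{e})^b<2^{5b}$ points.

We use the $m=2tL$ colors $(i,l,c)\in[t]\times[L]\times\{0,1\}$, numbered in any order.
For an assignment $\alpha$ to block $i$, let $C_i(\alpha)$ consist of the $L$ colors $(i,l,c)$ such that $c$ is the $l$th bit of the codeword of $\alpha$.
For a clause, let $U$ be the set of all colors of the at most three blocks that it meets.
Call $Y\subseteq U$ \emph{bad} for the clause if there are no assignments $\alpha_i$ to these blocks that satisfy the clause and have $C_i(\alpha_i)\subseteq Y$.
Let $\mathcal{A}$ be the family of the sets $U\setminus Y$, over all clauses and their bad sets $Y$.
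These sets are nonempty, and there are $O(\nu^32^{6L})$ of them.
Subsets of bad sets are bad.
Hence a set $X$ meets every member of $\mathcal{A}$ if and only if $X\cap U$ is bad for no clause.

If the formula is satisfiable, then some set $\bigcup_iC_i(\alpha_i)$ of size $tL$ meets every member of $\mathcal{A}$.
Conversely, suppose that $X$ meets every member and $|X|\le tL+b$.
Then $X$ has at least $L$ colors of each block, and so at most $L+b$ colors of each block.
By the distance of the code, $X$ contains exactly one set $C_i(\alpha_i)$ for each $i$.
These assignments $\alpha_i$ satisfy all clauses.

Now build a graph with one cycle for each $A\in\mathcal{A}$.
The cycle has one edge of each color in $A$ and one further edge, which belongs to $F$.
The cycles are disjoint, and we add one isolated edge of each color.
Let $B$ be the set of colored edges, and let $\cN$ be the graphic matroid.
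Both $B$ and $F$ are forests, and the deletion sets are exactly the sets meeting every member of $\mathcal{A}$.
With $d=1$, Lemma~\ref{lem:deletion} gives an identical graphic instance of size $2^{O(b)}\nu^{O(1)}$.

Put $\eps=b/(3m^2)$, so that $\eps\cdot\OPT\le b$ and $1/\eps=\Theta(t\nu)$.
A $(1+\eps)$-approximate solution has value at most $\Lambda+\binom m2+tL+b$ if and only if the formula is satisfiable.
A scheme as in the statement would thus solve 3SAT in $2^{o(\nu)+O(\nu/t)}$ time, where the constant in $O(\nu/t)$ does not depend on $t$.
For large $t$ this contradicts ETH.
\end{proof}

\subsection{EPTAS for the identical case and for few types}\label{sec:eptas}
Let $0<\delta\le1$, and let $M$ satisfy \eqref{eq:M}.
Put $u=\delta M/d$ and $\eta=\delta^2M/d$.
Algorithm~\ref{alg:small} guesses the values of the parts that exceed $u$, up to an additive error of $\eta$ each.
It leaves the other parts to Lemma~\ref{lem:rounding}.

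\begin{algorithm}[ht]
\caption{$(1+4\delta)$-approximation for $0<\delta\le1$}\label{alg:small}
\ForEach{tuple $(L_1,\dots,L_d)$ of multisets of multiples of $\eta$, each multiple greater than $u$, with total sum at most $2M$}{
 run the procedure of Lemma~\ref{lem:rounding} with $L_1,\dots,L_d$ and $u_1=\dots=u_d=u$\;
}
\Return a partition of least value among those found\;
\end{algorithm}

\begin{theorem}\label{thm:alg-small}
Algorithm~\ref{alg:small} finds a $(1+4\delta)$-approximate solution in $2^{O(d/\delta)}\cdot\poly$ time.
\end{theorem}
\begin{proof}
We first count the guesses.
After division by $\eta$, a guess is a $d$-tuple of integer partitions of total size at most $2d/\delta^2$.
Give a tuple of total size $s$ the weight $\exp(-\delta s)$.
The total weight of all $d$-tuples of integer partitions is $\prod_{j\ge1}(1-\exp(-\delta j))^{-d}$, and
\[
 -\sum_{j\ge1}\ln(1-\exp(-\delta j))=\sum_{l\ge1}\frac1{l(\exp(\delta l)-1)}\le\sum_{l\ge1}\frac1{\delta l^2}\le\frac2\delta.
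\]
Each guess has weight at least $\exp(-2d/\delta)$.
So there are at most $\exp(4d/\delta)$ guesses, and they can be listed in $2^{O(d/\delta)}$ time.

We next bound the ratio.
Let $\tau^*$ be the vector of values of the parts of an optimal partition.
At most $M/u=d/\delta$ of its entries exceed $u$.
Round these entries up to multiples of $\eta$.
The resulting vector $\tau$ is admissible, and
\[
 \sum_i\tau_i\le\OPT+\frac d\delta\,\eta=\OPT+\delta M\le2M.
\]
Hence $\tau$ agrees with one of the guesses.
For that guess, Lemma~\ref{lem:rounding} gives a partition of value at most $\OPT+\delta M+du=\OPT+2\delta M\le(1+4\delta)\OPT$.
\end{proof}

\subsection{Hardness of the general case}\label{sec:hard-gen}
Let $K\ge2$.
A \emph{network} is an acyclic digraph whose arcs have labels in $[K]$, together with a source that no arc enters and a different sink that no arc leaves.
It \emph{accepts} $X\subseteq[K]$ if some source--sink path has all its labels in $X$.
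Given disjoint networks $(G_z)_{z\in Z}$ and a matroid $\cQ$ on $Z$, we call $X$ \emph{good} if $\{z:G_z\text{ accepts }X\}$ spans $\cQ$.
We assume that $[K]$ is good, and we now write $\beta$ for the least size of a good set.

\begin{lemma}\label{lem:network}
There are instances with $k=K+3$ and $\beta\le\OPT\le\beta+3$, whose number of elements is linear in $K$ plus the total size of the networks, of the following two kinds.
\begin{enumerate}
\item[(a)] The weight functions are identical and take values in $\{0,1\}$.
One matroid is $\cQ^*$ with loops and coloops added.
The others are partition matroids that do not depend on $\cQ$, and neither do the weights.
\item[(b)] If $\cQ$ is free, the matroids are identical and graphic, and the weights lie in $\{0,1,K\}$.
\end{enumerate}
If $\cQ$ is free, both instances can be constructed explicitly in polynomial time.
\end{lemma}
\begin{proof}
We turn the union of the networks into an acyclic digraph $H$.
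A vertex $v$ with leaving arcs $a_1,\dots,a_r$ becomes a path $v_1\to\dots\to v_{\max\{r,1\}}$.
Its arc $a_j=(v,u)$ becomes a path $v_j\to x_{a_j}\to u_1$ through a new node $x_{a_j}$.
We call $v_1$ a \emph{start} if $v$ is a source, and a \emph{goal} if $v$ is a sink.
We identify $Z$ with the set of starts.

The $k$ indices are the members of $[K]$ and three more, named \emph{odd}, \emph{even}, and \emph{rest}.
Each node $v$ of $H$ that is not a start has a \emph{cell} $\sigma(v)$, consisting of $v$ and its in-neighbors.
The \emph{owner} of $\sigma(x_a)$ is the label of $a$, and the owner of $\sigma(v_j)$ is the parity of $j$.
The cells have the forms $\{v_j,x_{a_j}\}$, $\{v_{j-1},v_j\}$, and $\{v_1\}\cup\{x_a:a\text{ enters }v\}$.
Hence cells with the same owner are disjoint.

Every node other than a goal is a \emph{token}.
Put $w(x_a)=0$ and $w(v_j)=1$.
A \emph{placement} sends each token to a cell containing it or, if it is a start, possibly to \emph{rest}.
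Each cell may receive at most one token, and the starts sent to \emph{rest} must be independent in $\cQ^*$.
An index \emph{holds} the tokens sent to it or to its cells.
The cost of a placement is the number of indices that hold a token of weight $1$.

We claim that the least cost lies between $\beta$ and $\beta+3$.
Let $X$ be good.
For each network accepting $X$, take the start--goal path in $H$ that corresponds to an accepting path.
Send each token of this path to the cell of the next node.
Send the remaining starts to \emph{rest}, and every other token $v$ to $\sigma(v)$.
This is a placement, and an index in $[K]\setminus X$ holds only tokens of weight $0$.
So its cost is at most $|X|+3$.

Conversely, take a placement, and let $X$ be the set of indices in $[K]$ that hold a token of weight $1$.
A start that is not sent to \emph{rest} occupies $\sigma(v)$ for an out-neighbor $v$.
Unless $v$ is a goal, the token $v$ must then occupy the cell of one of its own out-neighbors, and so on.
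As $H$ is acyclic, we obtain a path to the goal.
If $x_a$ is on this path, then $\sigma(x_a)$ has received a token of weight $1$, so the label of $a$ is in $X$.
Therefore every network that does not accept $X$ has its start sent to \emph{rest}.
These starts are independent in $\cQ^*$, so $X$ is good and the cost is at least $\beta$.

For (a), the ground set consists of the tokens and $k$ dummies.
The dummies have weight $0$ and are coloops of every matroid, so they serve to make the parts nonempty.
A set of tokens is independent for $i\ne\textit{rest}$ if it has at most one token from each cell owned by $i$ and no other tokens.
It is independent for \emph{rest} if it is a set of starts that is independent in $\cQ^*$.
Apart from the dummies, the feasible partitions are exactly the placements, and value equals cost.

For (b), note that no token can be sent to \emph{rest}.
Take the undirected graph underlying $H$, and join a new vertex to each token by an edge, called its \emph{spoke}.
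Add $k$ isolated edges of weight $0$ as dummies.
For an index $i$, an arc $(u,v)$ of $H$ has weight $0$ if $i$ owns $\sigma(v)$.
The spoke of $u$ has weight $w(u)$ if $u$ lies in a cell owned by $i$.
All other weights are $K$.
A partition that uses a weight $K$ has value at least $K\ge\beta$.
In any other partition, the arcs in $I_i$ form vertex-disjoint stars, one on each cell owned by $i$.
Then $I_i$ is a forest if and only if it has at most one spoke into each of these cells.
So these partitions again correspond to the placements, with value equal to cost.
\end{proof}

We apply the lemma to networks that test sums.
Let $V$ be a set of \emph{items}, and give each $v\in V$ a nonempty set $\Gamma(v)\subseteq[K]$ of size at most $D$.
The item $v$ is \emph{active} in $X$ if $\Gamma(v)\subseteq X$.
For a modulus $p$, maps $f_1,\dots,f_t:V\to\mathbb{Z}_p$, and a target $c\in\mathbb{Z}_p$, the \emph{sum network} has the vertices $(j,s)\in\{0,\dots,t\}\times\mathbb{Z}_p$.
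For every $j\in[t]$, $s\in\mathbb{Z}_p$, and $v\in V$, it has a new path from $(j-1,s)$ to $(j,s+f_j(v))$ whose labels are the members of $\Gamma(v)$.
The source is $(0,0)$ and the sink is $(t,c)$.
This network has size $O(tp|V|D)$.
It accepts $X$ if and only if $f_1(v_1)+\dots+f_t(v_t)=c$ for some items $v_1,\dots,v_t$ that are active in $X$.

\begin{theorem}\label{thm:oracle-large}
For every positive integer $C$ there is a constant $C'$ with the following property.
If $\eps\ge1/200$ and $d/\eps\ge C'\log(2d)$, then every $(1+\eps)$-approximation algorithm makes more than $2^{d/(10^4\eps)}n^C$ queries on some instance with $k=d$ and identical weights in $\{0,1\}$.
\end{theorem}
\begin{proof}
Put
\[
 t=14C+8,\qquad K=d-3,\qquad g=\frac d{1+\eps},\qquad\lambda=\Bigl\lfloor\frac g{8t}\Bigr\rfloor,\qquad D=\lambda+3,
\]
and choose a prime $q$ with $2^\lambda\le q\le2^{\lambda+1}$.
We have $d\ge g\ge d/(201\eps)\ge(C'/201)\log(2d)$.
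Taking $C'$ large in terms of $t$, we can make $d$ and $q$ as large as we wish and ensure that
\begin{equation}\label{eq:params}
 K\ge d/2,\qquad tD+3\le g/4,\qquad\lambda\ge g/(16t),\qquad q\ge9tK^{2t}.
\end{equation}

The items are the elements of $\mathbb{Z}_q$.
We choose $\Gamma$ so that every $X$ with $|X|\le K/2$ has fewer than $K$ active items.
To see that this is possible, form each $\Gamma(v)$ from $D$ independent uniform samples of $[K]$.
By the union bound, the property fails with probability at most $2^Kq^K2^{-DK}\le2^{-K}<1$.

Let $Z=\mathbb{Z}_q^2$, and let $\cP$ be the set of the $q^t$ polynomials over $\mathbb{Z}_q$ of degree less than $t$.
For $f\in\cP$ put $A_f=\{(y,f(y)):y\in\mathbb{Z}_q\}$, and for $J\subseteq\cP$ put $A(J)=\bigcup_{f\in J}A_f$.
Any two of the sets $A_f$ share fewer than $t$ points.
For $z=(y,c)$, let $G_z$ be the sum network with modulus $q$, maps $f_j(v)=vy^{j-1}$, and target $c$.
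Then
\begin{equation}\label{eq:accept}
 \{z:G_z\text{ accepts }X\}=A\bigl(\{f\in\cP:\text{all $t$ coefficients of $f$ are active in }X\}\bigr).
\end{equation}

We now define matroids on $Z$.
Put $\ell=3K^t$ and $R=t\ell^2$, so that $R\le q$.
For $I\subseteq Z$ and $J\subseteq\cP$, let
\[
 s_I(J)=|A(J)\setminus I|-(q-2t\ell)|J|.
\]
Given $\cP'\subseteq\cP$, call $I$ independent if $|I|\le R$ and $s_I(J)\ge0$ for all $J\subseteq\cP'$ with $|J|\le2\ell$.
The next claim is an instance of the construction in~\cite{BH}; we include a proof.

\begin{claim}\label{claim:BH}
This defines a matroid $\cQ(\cP')$ of rank $R$.
The set $A_f$ has rank at most $2t\ell$ if $f\in\cP'$, and it is spanning if $f\notin\cP'$.
\end{claim}
\begin{proof}[Proof of Claim~\ref{claim:BH}]
For $|J|\le2\ell$ we have $|A(J)|\ge q|J|-t|J|^2/2\ge(q-t\ell)|J|$, and hence
\begin{equation}\label{eq:slack}
 s_I(J)\ge t\ell|J|-|I\cap A(J)|.
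\end{equation}
In particular $\emptyset$ is independent, and clearly subsets of independent sets are independent.

Let $I$ and $I'$ be independent with $|I|<|I'|$.
Call $J\subseteq\cP'$ \emph{tight} if $|J|\le2\ell$ and $s_I(J)=0$.
By \eqref{eq:slack} and $|I|\le t\ell^2$, a tight set has size at most $\ell$.
The union of two tight sets thus has size at most $2\ell$, and it is tight because $s_I$ is submodular.
So there is a tight set $J^*$, possibly empty, that contains all tight sets.
From $s_{I'}(J^*)\ge0=s_I(J^*)$ we get $|I'\cap A(J^*)|\le|I\cap A(J^*)|$.
Hence some $e\in I'\setminus I$ lies outside $A(J^*)$.
Adding $e$ to $I$ lowers each $s_I(J)$ by at most one, and does not change it for tight $J$.
So $I+e$ is independent, and we have a matroid.

By \eqref{eq:slack}, any $R$ points of $\{0\}\times\mathbb{Z}_q$ are independent, so the rank is $R$.
If $f\notin\cP'$, then any $R$ points of $A_f$ are independent for the same reason, since $|A_f\cap A(J)|\le t|J|$ for $J\subseteq\cP'$.
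If $f\in\cP'$, the condition for $J=\{f\}$ reads $|I\cap A_f|\le2t\ell$.
\end{proof}

Let $W\in\cP$ be uniformly random, and put $\cQ_0=\cQ(\cP)$ and $\cQ_W=\cQ(\cP\setminus\{W\})$.
By \eqref{eq:accept}, $[K]$ is good for both.
Let $\cJ_0$ and $\cJ_W$ be the instances given by Lemma~\ref{lem:network}(a).
They have $n=O(tq^4D+K)\le q^7$ elements.

If $|X|\le K/2$, then the set \eqref{eq:accept} has rank at most $2t\ell K^t<R$ in $\cQ_0$.
Thus $\OPT(\cJ_0)>K/2$.
For $\cQ_W$, the union of $\Gamma(v)$ over the $t$ coefficients $v$ of $W$ is good.
By \eqref{eq:params},
\[
 (1+\eps)\OPT(\cJ_W)\le(1+\eps)(tD+3)\le d/4\le K/2<\OPT(\cJ_0).
\]

It remains to compare the oracles of $\cQ_0^*$ and $\cQ_W^*$, that is, the spanning sets of $\cQ_0$ and $\cQ_W$.
Every base of $\cQ_0$ is a base of $\cQ_W$.
Suppose that $S$ does not span $\cQ_0$, and let $I$ be a maximal independent subset of $S$ in $\cQ_0$.
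Then $|I|<R$, and for each $e\in S\setminus I$ there is $J_e$ with $|J_e|\le2\ell$ and $s_{I+e}(J_e)<0$.
If $W$ lies in none of the sets $J_e$, then $I$ is also a maximal independent subset of $S$ in $\cQ_W$.
So $S$ spans $\cQ_W$ with probability at most $2\ell q^2/q^t\le q^{3-t}$.
By Lemma~\ref{lem:hiding}, the number of queries is at least
\[
 \tfrac12q^{t-3}-d>q^{t-4}=q^{t/2}q^{7C}\ge2^{g/32}n^C\ge2^{d/(10^4\eps)}n^C.\qedhere
\]
\end{proof}

For explicit matroids, we replace the random choice of $\Gamma$ by an extractor.

\begin{theorem}[Zuckerman~\cite{Zuckerman}]\label{thm:ext}
For each fixed $0<\delta<1$ and all large $b$, there are polynomial-time computable maps $\Ext:\{0,1\}^b\times[D]\to\{0,1\}^\mu$, with $D=O(b)$ and $\mu\ge\delta b/2$, that have the following property.
If $v$ is uniform on a set of at least $2^{\delta b}$ strings and $y\in[D]$ is uniform and independent of $v$, then $\Ext(v,y)$ is within statistical distance $1/4$ of the uniform distribution.
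\end{theorem}

\begin{theorem}\label{thm:eth-gen}
Let $\rho(k)\ge1$ be nondecreasing with $\rho(k)=o(k/\log k)$.
Under ETH, there is no $\rho(k)$-approximation algorithm with running time $2^{o(k/\rho(k))}\cdot\poly$, and in particular none with polynomial running time.
This holds even for explicit partition matroids with identical weights, and even for identical explicit graphic matroids with different weights.
\end{theorem}
\begin{proof}
Suppose that such an algorithm exists, and let $n^C$ bound its polynomial factor on the instances of Lemma~\ref{lem:network}.
Take a Subset Sum instance with $\nu$ integers and target $c$, all less than $10^\nu$.
Fix a constant $t\ge2$.
After padding with zeros, divide the integers into $t$ blocks of size $b=\lceil\nu/t\rceil$.
The items are the strings $v\in\{0,1\}^b$.
Let $f_i(v)$ be the sum of the integers that $v$ selects from block $i$.

Apply Theorem~\ref{thm:ext} with $\delta=1/t$.
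For an integer $j$ with $2\le j\le b/(2t)$, put $K=2^j$ and identify $[K]$ with $\{0,1\}^j$.
Let $\Gamma(v)$ be the set of $j$-bit prefixes of the strings $\Ext(v,y)$, $y\in[D]$.
Every $X$ with $|X|\le K/2$ has fewer than $2^{b/t}$ active items.
Otherwise, for a uniform active item $v$, the prefix of $\Ext(v,y)$ would lie in $X$ with probability $1>1/2+1/4$.

For each of the first $5\nu2^b$ primes $p$, take the sum network with the maps $f_i$ and the target $c$ reduced modulo $p$.
Let $\cQ$ be free, so that $X$ is good if and only if all networks accept it.
The networks have total size $2^{3b}\nu^{O(1)}$.

If the Subset Sum instance has a solution $(v_1,\dots,v_t)$, then $\bigcup_i\Gamma(v_i)$ is good, and so $\beta\le tD$.
Suppose that it has none, and let $|X|\le K/2$.
There are fewer than $2^b$ tuples of $t$ active items.
For each of them, $\sum_if_i(v_i)-c$ is a nonzero integer of absolute value less than $2^{5\nu}$, so it has fewer than $5\nu$ prime divisors.
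Some prime in our list therefore divides none of these integers, and $X$ is not good.

We now decide Subset Sum as follows.
For each $j$, we check by graph search that $[K]$ is good, and answer ``no'' if it is not.
Otherwise we build the appropriate instance of Lemma~\ref{lem:network} and run the algorithm for at most $2^bn^C$ steps.
We answer ``yes'' if and only if some run returns a feasible partition of value at most $K/2$.
Since $\OPT\ge\beta$, the answer ``yes'' is always correct.

Assume that a solution exists and that $\nu$ is large.
Choose a constant $C_1\ge1$, depending on $t$, with $4(tD+3)\le C_1\nu$.
Write $k_j=2^j+3$.
Since $\rho(k)=o(k/\log k)$, the value $j=\lfloor b/(2t)\rfloor$ satisfies $k_j/\rho(k_j)\ge C_1\nu$.
Take the least $j\ge2$ with this property.
Then $k_j\ge C_1\nu$, so $j>2$.
As $\rho$ is nondecreasing and $k_j\le2k_{j-1}$, we have $k_j/\rho(k_j)\le2C_1\nu$.
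This run therefore ends within $2^{o(\nu)}n^C\le2^bn^C$ steps.
It returns a partition of value at most $\rho(k_j)(tD+3)\le k_j/4\le K/2$, so we answer ``yes''.

The total time is $2^{O(C\nu/t)}\nu^{O(1)}$, with an absolute constant in the first exponent.
For large $t$ this contradicts ETH.
\end{proof}

\subsection{Algorithm for the general case}\label{sec:alg-gen}
When a large error is allowed, several types can share one guess.
Let $h$ be a positive integer, and divide the types into $g=\lceil d/h\rceil$ groups of size at most $h$.
Algorithm~\ref{alg:large} guesses the largest value of a part in each group, in units of $M/g$.

\begin{algorithm}[ht]
\caption{$(1+4h)$-approximation for an integer $h\ge1$}\label{alg:large}
\ForEach{$(m_1,\dots,m_g)\in\mathbb{Z}_+^g$ with $m_1+\dots+m_g\le2g$}{
 run the procedure of Lemma~\ref{lem:rounding} with $L_a=\emptyset$ and $u_a=m_jM/g$ for each type $a$ in group $j$\;
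}
\Return a partition of least value among those found\;
\end{algorithm}

\begin{theorem}\label{thm:alg-large}
Algorithm~\ref{alg:large} finds a $(1+4h)$-approximate solution in $8^{\lceil d/h\rceil}\cdot\poly$ time.
\end{theorem}
\begin{proof}
The number of guesses is $\binom{3g}{g}\le8^g$.
Let $\tau^*$ be the vector of values of the parts of an optimal partition, and let $\theta_j$ be its largest entry in group $j$.
Then $\sum_j\theta_j\le\OPT\le M$, so the integers $m_j=\lceil g\theta_j/M\rceil$ have sum at most $2g$.
The vector $\tau^*$ agrees with this guess.
Lemma~\ref{lem:rounding} gives a partition of value at most
\[
 \OPT+h\sum_{j\in[g]}\frac{m_jM}g\le\OPT+2hM\le(1+4h)\OPT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (i), use Theorem~\ref{thm:alg-small} with $\delta=\eps/4$ if $\eps\le4$.
Otherwise use Theorem~\ref{thm:alg-large} with $h=\lfloor\eps/4\rfloor\ge\eps/8$.
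For (ii), the range $\eps\ge1/200$ is Theorem~\ref{thm:oracle-large}.
For $\eps<1/200$, the instances of Theorem~\ref{thm:oracle-small} have $k\le n=O((d/\eps)^3)$.
So the bound of that theorem exceeds $2^{d/(10^4\eps)}n^C$ once $d/\eps$ is large in terms of $C$.
\end{proof}

\begin{corollary}
For every fixed $\gamma>0$, the general case has a polynomial-time approximation algorithm with ratio $1+\gamma k/\log n\le1+\gamma k/\log k$, where $k\ge2$.
No algorithm with polynomially many queries has ratio $o(k/\log k)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main}(i) with $d=k$ and a rational $\eps$ between $\gamma k/(2\log n)$ and $\gamma k/\log n$.
If a ratio $\rho(k)=o(k/\log k)$ were attained with $n^C$ queries, then Theorem~\ref{thm:oracle-large} with $d=k$ and $\eps=\rho(k)$ would fail for large $k$.
\end{proof}

\end{document}
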